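\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}[1]{L(\log^+\!L)^{#1}}
\newcommand{\Sph}{\mathbb S^{n-1}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Block spaces and Orlicz spaces]{A short proof of the proper inclusion of block spaces in Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Ji, Wang and Wu proved that
$$B_q^{0,v}(X)\subsetneq \LL{1+v}(X),\qquad 1<q\le\infty,\quad v>-1,$$
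on every Ahlfors-regular quasi-metric measure space $X$. We give a short,
self-contained proof in which both halves of the theorem come from the same
application of H\"older's inequality. Testing $f$ against a power of its own
logarithm gives the inclusion. Testing against the indicator of a shrunken
packing of balls shows that the inclusion is proper.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,d,\mu)$ denotes an $s$-Ahlfors-regular quasi-metric measure space.
Thus $d:X\times X\to[0,\infty)$ is symmetric, vanishes exactly on the diagonal,
and satisfies $d(x,y)\le A(d(x,z)+d(z,y))$ for a fixed $A\ge1$. The Borel regular
measure $\mu$ and the balls $B(x,r)=\{y:d(x,y)<r\}$ satisfy
\begin{equation}\label{reg}
c\,r^s\le\mu(B(x,r))\le C\,r^s,\qquad x\in X,\quad 0<r<\diam(X),
\end{equation}
with fixed $c,C,s>0$. As usual, $X$ has more than one point, so that \eqref{reg}
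is not an empty condition. The basic examples are $\mathbb R^n$ and the sphere $\Sph$.

For $1<q\le\infty$, a \emph{$q$-block} on a ball $B$ with $0<\mu(B)<\infty$ is a
measurable function $a$ supported in $B$ such that $\|a\|_{L^q}\le\mu(B)^{-1/q'}$.
Given $v>-1$, we assign to $B$ the weight
\[
w(B)=1+\frac1{1+v}\Big(\log^+\frac1{\mu(B)}\Big)^{1+v},
\]
which is written $1+\phi_{0,v}(\mu(B))$ in \cite{CJWW}.

\begin{definition}[Block space]
A function $f\in L^1(X)$ lies in $B_q^{0,v}(X)$ if $f=\sum_j\lambda_ja_j$, where
$\lambda_j\in\mathbb C$, $a_j$ is a $q$-block on a ball $B_j$, and
$\sum_j|\lambda_j|w(B_j)<\infty$. The infimum of these sums is denoted by
$\|f\|_{B_q^{0,v}}$.
\end{definition}

Since $\|a_j\|_{L^1}\le1$, such a series converges absolutely, both in $L^1$ and
almost everywhere.

\begin{definition}[Orlicz-type space]
For $\beta>0$, put $\Phi_\beta(t)=t(\log(2+t))^\beta$. A measurable function $f$
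lies in $\LL{\beta}(X)$ if $\int_X\Phi_\beta(|f|)\,d\mu<\infty$.
\end{definition}

Blocks go back to the work of Taibleson and Weiss \cite{TW} on Fourier series. On
the sphere, block spaces and Orlicz-type spaces both serve as size conditions for
rough singular kernels (see \cite{Lu,LTW}), so it is natural to compare them.
Keitoku and Sato \cite{KS} observed that $B_q^{0,v}(\Sph)$ is not contained in
$\LL{1+v+\epsilon}(\Sph)$ for any $\epsilon>0$. In the positive direction, Ye and
Zhu obtained the following.

\begin{theoremA}[\cite{YZ}]
If $q>1$ and $v>-1$, then
\[
B_q^{0,v}(\Sph)\subseteq H^1(\Sph)+\LL{1+v}(\Sph),
\]
where $H^1$ is the Hardy space.
\end{theoremA}

These results left open a question raised in Lu's survey \cite{Lu}.

\begin{problem}\label{prob}
Does one of the spaces $B_q^{0,v}(\Sph)$ and $\LL{1+v}(\Sph)$ contain the other,
and are they equal?
\end{problem}

Problem \ref{prob} was solved in 2026 by Chen, Ji, Wang and Wu \cite{CJWW}, for
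general $X$. An independent solution for the sphere is due to Hawawsheh, Al-Salman
and Pan \cite{HAP}, who write out their counterexamples on the circle.

\subsection{Main results}

The purpose of this note is to give a simpler proof of the general theorem.

\begin{theorem}[{\cite[Theorem 1.4]{CJWW}}]\label{main}
For every $s$-Ahlfors-regular quasi-metric measure space $(X,d,\mu)$, every
$1<q\le\infty$ and every $v>-1$,
\[
B_q^{0,v}(X)\subsetneq\LL{1+v}(X).
\]
\end{theorem}

For the inclusion, both \cite{CJWW} and \cite{HAP} estimate the Orlicz integral of
a single block, normalize the coefficients, sum the blocks by convexity and Jensen's
inequality, and remove the normalization by a scaling estimate. We bypass this
scheme. The integrability of $f$ alone controls the averages of
$g=(\log(2+|f|))^{1+v}$ over balls. The inclusion then follows from the H\"older
estimate \eqref{holder} below, which is needed for properness in any case.

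For properness, both papers construct an infinite sequence of pairwise disjoint,
evenly spread sets of prescribed measures. They then pair the counterexample with a
second weighted sum of the indicators of these sets. In \cite{CJWW} the sets come
from Christ's dyadic cubes, an inductive selection and the divisibility of nonatomic
measures. In \cite{HAP} they come from an induction that uses inner regularity and
compactness. We test against one indicator at a time. The sets may then overlap, so
each is obtained from a single packing of balls, with no induction, and there is no
second sum to estimate.

\begin{remark}
The two observations just described are the contribution of this note; the other
ingredients are known. Estimate \eqref{holder} is the easy half of the duality
between block and Morrey spaces (cf.\ \cite{BRV}), and is Lemma 2.1 of \cite{CJWW}.
Rescaling by $\mu(B)$ inside the logarithm, and the use of evenly spread sets, occur
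in both \cite{CJWW} and \cite{HAP}. Lemma \ref{pack} takes the place of
\cite[Lemmas 2.2 and 2.3]{CJWW}, and small arcs around a maximal separated set are
already used in \cite[Section 4]{HAP}. Everything we need is proved below.
\end{remark}

Testing on one set at a time also gives three complements in a few lines each. For
the sphere, the first two are Theorems C and D of \cite{HAP}. The third is Theorem
1.5 of \cite{CJWW}.

\begin{proposition}\label{compl}
Let $X$ be as in Theorem \ref{main}.
\begin{enumerate}
\item Some function lies in $\LL{\beta}(X)$ for every $\beta>0$, but in no space
$B_q^{0,v}(X)$ with $1<q\le\infty$ and $v>-1$.
\item If $1<p<q\le\infty$ and $v>-1$, then $B_q^{0,v}(X)\subsetneq B_p^{0,v}(X)$.
\item If $1<q\le\infty$, $v>-1$, and $\Psi:[1,\infty)\to(0,\infty)$ increases to
infinity, then $\int_{\{|u|\ge1\}}\Phi_{1+v}(|u|)\Psi(|u|)\,d\mu=\infty$ for some
$u\in B_q^{0,v}(X)$.
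\end{enumerate}
\end{proposition}

Section \ref{s2} contains the whole proof of Theorem \ref{main}. Proposition
\ref{compl} is proved in Section \ref{s3}.

\medskip
\noindent\textbf{Notation.}
From now on $\beta=1+v>0$. The exponent $q'\in[1,\infty)$ is given by
$1/q+1/q'=1$, with $1/\infty=0$. The constants implicit in $\lesssim$, $\gtrsim$
and $\approx$ depend only on the space $X$ and on the exponents.

\section{Proof of Theorem \ref{main}}\label{s2}

We have to establish the two relations
\begin{gather}
B_q^{0,v}(X)\subseteq\LL{\beta}(X),\label{incl}\\
\LL{\beta}(X)\setminus B_q^{0,v}(X)\ne\varnothing.\label{proper}
\end{gather}
For a measurable function $g\ge0$, put
\[
[g]=\sup_B\frac1{w(B)}\Big(\frac1{\mu(B)}\int_Bg^{q'}\,d\mu\Big)^{1/q'},
\]
where $B$ runs over the balls with $0<\mu(B)<\infty$. By H\"older's inequality, a
$q$-block $a$ on $B$ satisfies
$\int_X|a|g\,d\mu\le\mu(B)^{-1/q'}\|g\|_{L^{q'}(B)}\le[g]\,w(B)$.
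Summing over a block decomposition and taking the infimum, we get, whenever
$[g]<\infty$,
\begin{equation}\label{holder}
\int_X|f|\,g\,d\mu\le[g]\,\|f\|_{B_q^{0,v}},\qquad f\in B_q^{0,v}(X).
\end{equation}

\subsection{Proof of (\ref{incl})}

Let $f\in B_q^{0,v}(X)$ and take $g=(\log(2+|f|))^\beta$. If $B$ is a ball of
measure $m\in(0,\infty)$, then $2+|f|\le\max\{1,1/m\}\,(2+m|f|)$. Since
$(\log(2+t))^{\beta q'}\lesssim1+t$ for $t\ge0$, and $w(B)\ge1$, it follows that
\[
g^{q'}\le\Big(\log^+\frac1m+\log(2+m|f|)\Big)^{\beta q'}
\lesssim w(B)^{q'}+m|f|.
\]
The average of the right-hand side over $B$ is at most
$w(B)^{q'}+\|f\|_{L^1}$. Hence $[g]^{q'}\lesssim1+\|f\|_{L^1}<\infty$, and
\eqref{holder} gives $\int_X\Phi_\beta(|f|)\,d\mu=\int_X|f|\,g\,d\mu<\infty$.
\qed

\subsection{Proof of (\ref{proper})}

Fix, once and for all, a ball $B_0=B(x_0,r_0)$ with $0<3A^2r_0<\diam(X)$.

\begin{lemma}\label{pack}
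For $0<\delta\le1$ and $0<r\le r_0$ there is a measurable set $E$ such that
$\mu(E)\approx\delta$ and $\mu(E\cap B)\lesssim\delta\,\mu(B)$ for every ball $B$
of radius at least $r$. The constants do not depend on $\delta$ or $r$.
\end{lemma}

\begin{proof}
Let $r\le R\le r_0$. A ball of radius $r$ that meets $B(x,R)$ lies in
$B(x,3A^2R)$. Comparing measures by \eqref{reg}, we see that
\begin{equation}\label{count}
\text{any disjoint family of balls of radius $r$ has $\lesssim(R/r)^s$ members meeting $B(x,R)$.}
\end{equation}
We can therefore choose disjoint balls $B(x_1,r),\dots,B(x_N,r)$ with centers in
$B_0$ and with $N$ as large as possible, and we have $N\lesssim r^{-s}$. By
maximality the balls $B(x_i,2Ar)$ cover $B_0$, so also $N\gtrsim r^{-s}$. Put
\[
E=\bigcup_{i=1}^NB(x_i,\delta^{1/s}r).
\]
These $N$ balls are disjoint and each has measure $\approx\delta r^s$, so
$\mu(E)\approx\delta$. If $B$ has radius $R\in[r,r_0]$, then \eqref{count} gives
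$\mu(E\cap B)\lesssim(R/r)^s\delta r^s\approx\delta\mu(B)$. If $R>r_0$, then
$\mu(B)\gtrsim1$, so $\mu(E\cap B)\le\mu(E)\lesssim\delta\mu(B)$.
\end{proof}

For $n\ge1$, use \eqref{reg} to choose $r_n\in(0,r_0]$ so small that
$\log(1/\mu(B))\ge2^{n^2}$ for all balls $B$ of radius less than $r_n$. Let $E_n$
be the set given by Lemma \ref{pack} for $\delta=2^{-n}$ and $r=r_n$. A ball $B$ of
radius at least $r_n$ satisfies $\mu(E_n\cap B)\lesssim2^{-n}\mu(B)$, while a
smaller ball satisfies $w(B)\gtrsim2^{\beta n^2}\gtrsim2^n$. Hence
$[\chi_{E_n}]\lesssim2^{-n/q'}$, and \eqref{holder} becomes
\begin{equation}\label{decay}
\int_{E_n}|f|\,d\mu\lesssim2^{-n/q'}\|f\|_{B_q^{0,v}},
\qquad f\in B_q^{0,v}(X),\quad n\ge1.
\end{equation}

Now define
\[
F=\sup_{n\ge1}\,2^{\,n-\sqrt n}\chi_{E_n}.
\]
Bounding a supremum by a sum, we obtain
\[
\int_X\Phi_\beta(F)\,d\mu\le\sum_{n\ge1}\Phi_\beta\big(2^{\,n-\sqrt n}\big)\mu(E_n)
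\lesssim\sum_{n\ge1}n^\beta2^{-\sqrt n}<\infty.
\]
So $F$ is finite almost everywhere and belongs to $\LL{\beta}(X)$. On the other
hand, $\int_{E_n}F\,d\mu\gtrsim2^{-\sqrt n}$, which is not $O(2^{-n/q'})$. By
\eqref{decay}, $F\notin B_q^{0,v}(X)$. This gives \eqref{proper}, and with it
Theorem \ref{main}.
\qed

\section{Proof of Proposition \ref{compl}}\label{s3}

(1) The sets $E_n$, and hence the function $F$, do not depend on $q$ or $v$.

\smallskip
(2) The inclusion holds because, by H\"older's inequality, $q$-blocks are
$p$-blocks. The function $h=\sup_nn2^{n/q}\chi_{E_n}$ is supported in
$B(x_0,3A^2r_0)$, and
\[
\int_Xh^p\,d\mu\lesssim\sum_{n\ge1}n^p2^{-n(1-p/q)}<\infty.
\]
Thus $h$ is a multiple of a $p$-block. Since
$\int_{E_n}h\,d\mu\gtrsim n2^{-n/q'}$, estimate \eqref{decay} shows that
$h\notin B_q^{0,v}(X)$.

\smallskip
(3) For $n\ge1$, choose a ball $B_n$ whose measure $m_n\le1$ is so small that
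$t_n=2^{-n}/(m_nw(B_n))$ satisfies $t_n\ge m_n^{-1/2}$ and $\Psi(t_n)\ge4^n$.
Each $\chi_{B_n}/m_n$ is a $q$-block and $\sum_nt_nm_nw(B_n)=1$, so
$u=\sum_nt_n\chi_{B_n}$ belongs to $B_q^{0,v}(X)$. On $B_n$ we have $u\ge t_n\ge1$,
and $(\log(2+t_n))^\beta\gtrsim w(B_n)$. Therefore
\[
\int_{\{u\ge1\}}\Phi_\beta(u)\Psi(u)\,d\mu\gtrsim m_nt_nw(B_n)\,4^n=2^n
\]
for every $n$, and the integral is infinite.
\qed

\end{document}
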